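# Approximately Counting Motifs in Sublinear Time: Degree Moments and Degree Sequences

Claude

*Autonomous unpublished manuscript*

## Abstract

Eden, Levi, Ron and Rubinfeld (STOC 2025) approximate the count $t$ of any Hamiltonian motif on $k$ vertices in time $O^*(n/t^{1/k}+m^{k/2}/t)$, using degree, neighbor and pair queries. The second term depends on the degrees only through their sum $m$.

Our first contribution replaces $m^{k/2}$ by $\min_{1\le p\le k-1}\big(\sum_v d(v)^p\big)^{k/(p+1)}$, in the same model and with no advice about the graph. The earlier bound is the case $p=1$. On power-law graphs with exponent $2<\beta\le k$, the numerator drops from $n^{k/2}$ to about $n^{k/\beta}$. Our second contribution determines the query complexity of counting cliques under any one such moment bound, for all counts.

Our third contribution treats whole degree sequences and all connected motifs. We give a formula $L$ in the degree sequence and the count such that $O^*(n+L)$ queries suffice. For every core motif, including all cliques and odd cycles, $\tilde\Omega(L)$ queries are necessary for every degree sequence and every count. We also show that the additive $n$ cannot be replaced by $n/t^{1/k}$.

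## 1 Introduction

Let $G=(V,E)$ be a graph with $n$ vertices and degree sum $m$, and let $F$ be a fixed graph on $k$ vertices, the *motif*. We wish to estimate the number $t$ of embeddings of $F$ in $G$, that is, of injective homomorphisms. This is the number of copies of $F$ times $|\mathrm{Aut}(F)|$.

We work in the *standard model*. A query returns the degree $d(v)$ of a vertex, its $i$th neighbor, or whether two vertices are adjacent. An algorithm *approximately counts* $F$ if, given $n$ and $\epsilon$, it outputs a value in $(1\pm\epsilon)t$ with probability at least $2/3$ on every graph. The notation $O^*$ hides factors polynomial in $\log n$ and $1/\epsilon$, and $\tilde\Omega$ hides factors polynomial in $\log n$. These polynomials, and all constants, may depend on $k$.

The bound $O^*(n/t^{1/k}+m^{k/2}/t)$ was proved for triangles in [ELRS17], for cliques in [ERS20b], and for all Hamiltonian motifs by Eden, Levi, Ron and Rubinfeld [ELRR25]. In the sublinear regime it is optimal for cliques and odd cycles as a function of $n$, $m$ and $t$ [ER18, AKK19].

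The hard instances for the second term put most edges on vertices of degree about $\sqrt m$. In graphs with a lighter degree tail, the largest possible count is far below $m^{k/2}$, and the bound may fail to be sublinear for every value of $t$. This raises the following question.

*How does the cost of approximate counting depend on the degree distribution?*

Write $M_p=\sum_v d(v)^p$. For $1\le p\le k-1$, a Hamiltonian motif has $O(M_p^{k/(p+1)})$ embeddings [JRR21, ANOS24]. Our main theorem says that the smallest of these bounds can take the place of $m^{k/2}$.

**Theorem 1.** *For every Hamiltonian motif $F$ on $k\ge3$ vertices, there is an algorithm in the standard model that approximately counts $F$ with expected query complexity and running time*
$$O^*\Big(\frac{n}{t^{1/k}}+\min_{1\le p\le k-1}\frac{M_p^{k/(p+1)}}{t}\Big).$$
*The minimum is over real $p$, and the algorithm is given neither $p$ nor $M_p$.*

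For example, suppose that $m=\Theta(n)$ and that $O(n/d^{\beta-1})$ vertices have degree at least $d$, where $2<\beta\le k$. Then $M_{\beta-1}=O(n\log n)$, and the second term becomes $n^{k/\beta}/t$. For $\beta=3$ and $k=6$, the earlier bound is $\tilde\Omega(n)$ for every possible count. The new bound is sublinear whenever $t\ge n^{1+\Omega(1)}$.

**Cliques with few copies.** For cliques, the number of queries can be reduced further when $t$ is small.

**Theorem 2.** *For $k\ge3$, the $k$-clique can be approximately counted with expected query complexity*
$$O^*\Big(\frac n{t^{1/k}}+\sum_v\min\Big\{d(v),\frac{d(v)^{k-1}}t\Big\}\Big).$$

**Arbitrary degree sequences.** For a degree sequence $\mathbf d=(d(v))_{v\in V}$, let $\mathcal G(\mathbf d)$ be the set of graphs on $V$ in which each $v$ has degree at most $d(v)$. Let $t_e(H)$ be the number of embeddings of $F$ in $H$ that use the edge $e$, and define
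$$L(\mathbf d,t)=\max_{H\in\mathcal G(\mathbf d)}\ \sum_{e\in E(H)}\min\Big\{1,\frac{t_e(H)}{t}\Big\}.$$
A graph is a *core* if every homomorphism from it to itself is an automorphism. Cliques and odd cycles are cores.

**Theorem 3.** *Let $F$ be a connected motif on $k\ge3$ vertices.*

1. *$F$ can be approximately counted with $n$ degree queries and an expected $O^*(L(\mathbf d,t))$ other queries, where $\mathbf d$ is the degree sequence of the input.*
2. *Let $F$ be a core, and let $\mathbf d$ and $t\geq1$ be such that some graph in $\mathcal G(\mathbf d)$ has at least $t$ embeddings. Every algorithm that approximately counts $F$ with $\epsilon=1/2$ makes $\tilde\Omega(L(\mathbf d,t))$ expected queries on some such graph. This holds even if degree queries are free.*

So for cores, $L$ is the query complexity when the degrees are known, and it is the query complexity in the standard model whenever $L\ge n$. Theorems 2 and 3 bound queries only.

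**Corollary 4.** *Let $F$ be a connected core on $k\ge3$ vertices. Let $1\le p\le k-1$, $M\le n^{p+1}$ and $1\le t\le cM^{k/(p+1)}$, for a small constant $c>0$. On graphs with $M_p\le M$ and at least $t$ embeddings, approximately counting $F$ requires*
$$\tilde\Omega\Big(\frac n{t^{1/k}}+\min\Big\{\frac{M^{k/(p+1)}}t,\ \frac M{t^{(p-1)/(k-2)}},\ n^{1-1/p}M^{1/p}\Big\}\Big)$$
*expected queries in the worst case.*

Theorem 1 matches this bound for every Hamiltonian core when $t\ge M^{(k-2)/(p+1)}$. For cliques, Theorems 1 and 2 together match it over the whole range. Indeed, the sum in Theorem 2 is at most $M_p/t^{(p-1)/(k-2)}$, and also at most $m\le n^{1-1/p}M_p^{1/p}$.

**The additive overhead.** One would like a single bound $O^*(n/t^{1/k}+L(\mathbf d,t))$ for all Hamiltonian motifs. That statement is false.

**Proposition 5.** *Let $F$ be the $k$-cycle with $k\ge7$. There are arbitrarily large graphs with $n/t^{1/k}+L(\mathbf d,t)=O(n^{1-2/k})$ on which every approximate counting algorithm makes $\Omega(n^{1-1/(k-3)})$ expected queries.*

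We do not determine the optimal overhead for each individual degree sequence.

### 1.1 A framework for counting based on hitting samplers

The algorithm of [ELRR25] samples every copy with nearly the same probability. We ask for less. Our sampler only has to *hit* each set of $\Omega(\epsilon t)$ embeddings with probability $1/O^*(1)$. It follows that almost every embedding is output with probability at least $1/O^*(t)$. When an embedding is output, we estimate the reciprocal of its probability by rerunning the sampler with that embedding forced to survive. Averaging these estimates gives the count.

The sampler may therefore be tailored to the set it must hit. There are polylogarithmically many ways to tailor it, and the algorithm picks one at random.

### 1.2 Hitting samplers for Hamiltonian motifs

The sampler builds embeddings one vertex at a time along a rooted spanning forest of $F$. Such forests generalize the path covers of [ELRR25]. Roots come from random pools of vertices of a given degree, and other vertices come from neighbor queries. Each step has its own sampling rate. When a degree is rare, few partial embeddings survive, so the next step can afford a higher rate.

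A rare degree may not appear in the pools at all, and then we can neither use it as a root nor check the moment bound for it. Lemma 6 uses the Hamiltonian cycle to show that a good forest can always be rooted at vertices that the pools do reach.

### 1.3 Reading some edges and sampling the rest

The algorithm of Theorem 3 keeps a table of candidate tuples. While the candidates for some edge of $F$ are cheap to read, it reads them and splits the table into regular parts. It then samples, either directly from the table or along a minimum-cost arborescence. If both options were expensive, we could interpolate between the entropies of the table and the dual solution of the arborescence problem. This would produce a graph in $\mathcal G(\mathbf d)$ that exceeds the maximum defining $L$.

### 1.4 Related work

With uniform edge samples, any motif can be counted and sampled in time $O^*(m^{\rho}/t)$, where $\rho$ is its fractional edge-cover number [AKK19, FGP20]. In the standard model, clique counting has been refined using a bound on the arboricity [ERS20a]. That algorithm also extends partial copies level by level.

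Moment bounds on counts, with matching listing algorithms, come from database theory [JRR21, ANOS24]. Wang and Tao [WT24] sample subgraphs under a maximum-degree bound after linear-time preprocessing. These algorithms read the whole input.

We borrow several tools:

- The data structure in Lemma 3 is from [ERS20b, EMR21, ELRR25].
- Partitioning into uniform parts appears in [ANSTV07, ANS17].
- Lemma 7 is a form of the normalization lemma of [AKNS20], and our product graphs are their normal relations.
- Simple degree constraints were related to network flows in [IMNP25].
- Hiding edges by degree-preserving switches is standard [ELRS17, ER18].

### 1.5 Organization

Section 2 contains preliminaries. Sections 3 and 4 prove Theorems 1 and 2. Section 5 proves the upper bound of Theorem 3, and Section 6 proves all the lower bounds.

## 2 Preliminaries

We take $V(F)=[k]$, and logarithms are to base 2. We assume $t\ge1$, since all our estimates are $0$ when $t=0$. We also assume $1/n\le\epsilon\le1/2$, since for smaller $\epsilon$ exhaustive counting takes time $\mathrm{poly}(1/\epsilon)$. "With high probability" means with probability $1-n^{-C}$, for a constant $C$ of our choice.

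The *class* of a non-isolated vertex $v$ is the power of two $d$ with $d/2<d(v)\le d$. Let $n_d$ be the size of class $d$. The *type* of a tuple $x\in V^k$ is the list $(d_1,\dots,d_k)$ of the classes of its entries.

For $T\subseteq V^k$ and $S\subseteq[k]$, let $x_S$ and $T_S$ denote projections to $S$. Let $h_T(S)$ be the entropy of $x_S$ for a uniformly random $x\in T$.

**Definition 1 (uniform sets).** A nonempty set $T\subseteq V^k$ is *uniform*, with parameter $\lambda$, if all its tuples have one type and, for all $S\subseteq S'\subseteq[k]$:

- (U1) each element of $T_S$ extends to at most $\lambda|T|/|T_S|$ tuples of $T$;
- (U2) each element of $T_S$ extends to at most $\lambda2^{h_T(S')-h_T(S)}$ elements of $T_{S'}$.

Taking $S=\emptyset$ in (U2) gives $|T_{S'}|\le\lambda2^{h_T(S')}$.

**Lemma 1.** *For some $\lambda=(\log n)^{O(1)}$, every set $T$ of $k$-tuples of non-isolated vertices can be partitioned into at most $\lambda$ uniform sets.*

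*Proof.* For $x\in T$, let $\phi_S(x)$ be the number of tuples of $T$ that agree with $x$ on $S$, rounded down to a power of two. Group the tuples by their type and all the values $\phi_S$. There are at most $\lambda_0=(\log n)^{O(1)}$ groups. Let $T'$ be the largest.

Each element of $T'_S$ extends to fewer than $2\phi_S$ tuples of $T'$, and $|T'_S|\le|T|/\phi_S$. This gives (U1) with parameter $2\lambda_0$. It also gives
$$\frac{|T|}{2\lambda_0\phi_S}\le2^{h_{T'}(S)}\le\frac{|T|}{\phi_S}.$$
An element of $T'_S$ has at most $2\phi_S/\phi_{S'}$ extensions in $T'_{S'}$, so (U2) holds with parameter $4\lambda_0$. Remove $T'$ and repeat. After $O(\lambda_0\log n)$ steps nothing is left. ∎

We fix such a $\lambda$, larger than any constant needed below. The next lemma is the usual geometric search.

**Lemma 2.** *Suppose that for each power of two $1\le\bar t\le2n^k$ we have a procedure with output $X$ and expected cost $n^{O(1)}$, such that:*

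1. *if $\bar t>t$, then $\Pr[X\ge8\bar t]\le1/4$;*
2. *if $t/32\le\bar t\le t$, then $X\in(1\pm\epsilon)t$ with probability at least $3/4$;*
3. *if $\bar t\ge t/32$, then the expected cost is at most $C_0$.*

*Then $t$ can be approximated at expected cost $O^*(C_0+1)$.*

*Proof.* Go through the guesses in decreasing order, taking the median of $O(\log n)$ runs for each. Output the median when it is at least $8\bar t$, or when $\bar t=1$. With high probability we do not stop while $\bar t>t$, all medians for $\bar t\in[t/32,t]$ are accurate, and we stop within that range. The failure event adds $O(1)$ to the expected cost. ∎

## 3 Approximately counting Hamiltonian motifs

Fix a guess $\bar t$, and set
$$\gamma=\big(\epsilon\bar t/(4\lambda)\big)^{1/k},\qquad\epsilon'=\epsilon/(20k).$$
A class $d$ is *low* if $d\le\gamma$.

### 3.1 Pools and budgets

A *budget* is a pair $(Q,p)$ with $Q\ge n/\gamma\ge1$ and $1\le p\le k-1$. It determines
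$$D=\gamma Q^{1/k},\qquad\kappa=\gamma^2Q^{-\frac{k-1-p}{pk}},\qquad b_d=\frac{D^{p+1}}{d^p},\qquad w_d=\begin{cases}\gamma&d\le\gamma,\\ \kappa/d&d>\gamma.\end{cases}$$
Note that $w_d\le\gamma$. Let $\rho_d=\min\{1/2,1/w_d\}$. A *pool* of class $d$ is a random subset of the class that contains each of its vertices independently, with probability in $(1\pm\epsilon')\rho_d$.

**Lemma 3.** *In time $O^*(n/\gamma)$ we can compute a number $\bar m\le n^2$ and a data structure such that the following holds with high probability. We have $\bar m\le2m$, and for every budget with $\bar m\le Q\kappa$ we can draw independent pools in expected time $O^*(Q)$ each.*

*Proof.* Draw $O(\log n)$ multisets, each of $s=\Theta(n\log n/(\gamma\epsilon'^2))$ uniform vertices. Keep the one with the smallest degree sum, and let $\bar m$ be $n/s$ times that sum. By Markov's inequality, $\bar m\le2m$ with high probability.

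A *draw* returns a uniform entry among all the neighbor lists of the kept multiset. By Chernoff's bound, with high probability every $v$ with $d(v)>\gamma/2$ has $(1\pm\epsilon')sd(v)/n$ neighbors in the multiset. Such a $v$ is then drawn with probability $(1\pm\epsilon')d(v)/\bar m$.

For a low class, select each vertex of $V$ with probability $\rho_d$ and keep those in the class. For any other class, make a Poisson number of draws with mean $\frac{2\bar m}d\ln\frac1{1-\rho_d}=O(\bar m/\kappa)$. Keep a drawn vertex $v$ of the class with probability $d/(2d(v))$. The numbers of times different vertices are kept are independent Poisson variables. Each is positive with probability $1-(1-\rho_d)^{1\pm\epsilon'}\in(1\pm\epsilon')\rho_d$. ∎

**Definition 2 (adequate budgets).** A budget is *adequate* if $\bar m\le Q\kappa$ and every class satisfies $n_d\le b_d$ or $n_d<w_d$.

The alternative $n_d<w_d$ exempts the classes that are too small to be seen. This is what makes adequacy testable.

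**Lemma 4.** *With high probability we can find, in expected time $O^*(Q)$, an adequate budget with $Q=O\big(n/\gamma+\min_pM_p^{k/(p+1)}/\gamma^k\big)$. In all cases the budget returned has $Q\le n^{O(1)}$ and $\bar m\le Q\kappa$.*

*Proof.* Try $Q=2^in/\gamma$ for $i=0,1,\dots$. For each $Q$, try all $p$ in a grid of step $1/\lceil\log n\rceil$. Rounding $p$ to this grid changes $M_p^{k/(p+1)}$ by a constant factor.

Skip a budget if $\bar m>Q\kappa$. Otherwise let $\hat n_d$ be $1/\rho_d$ times the average size of $O(\log n)$ pools. By Chernoff's bound, $|\hat n_d-n_d|\le\frac14\max\{n_d,w_d\}$ with high probability. Accept if $\hat n_d\le\frac12\max\{b_d,w_d\}$ for all $d$. A class with $n_d\ge\max\{b_d,w_d\}$ fails this test, so an accepted budget is adequate.

Suppose that $Q\gamma^k$ exceeds a large constant times $M_p^{k/(p+1)}$, so that $D^{p+1}\ge2^{k+2}M_p$. Then $n_d\le2^pM_p/d^p\le b_d/4$ for all $d$. By Hölder's inequality,
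$$\bar m\le2n^{1-1/p}M_p^{1/p}\le(Q\gamma)^{1-1/p}D^{1+1/p}=Q\kappa .$$
So the budget is accepted. Finally, $\hat n_d\le2n^2$ always, so acceptance is certain once $Q$ is a large enough polynomial in $n$. ∎

From now on we condition on the success of Lemmas 3 and 4, and we fix the budget found.

### 3.2 Sampling according to a plan

**Definition 3 (skeletons and plans).** A *skeleton* consists of a type, a rooted spanning forest of $F$, and an ordering of $V(F)$ in which parents precede children. We name the motif vertices $1,\dots,k$ in this order. We write $R$ for the set of roots and $a(j)$ for the parent of $j\notin R$. For a motif vertex $j$ we abbreviate $n_{d_j},w_{d_j},\rho_{d_j}$ to $n_j,w_j,\rho_j$.

A *plan* adds rates $\theta_1,\dots,\theta_k$, which are powers of two between $n^{-O(1)}$ and $1$. We set
$$\sigma_j=\prod_{i\le j}\theta_i\prod_{r\in R\cap[j]}\rho_r,$$
and we require $\sigma_k\le\gamma^{-k}$. The number of plans is $\Pi=(\log n)^{O(1)}$.

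> **Sample-by-Plan**
>
> 1. Draw an independent pool of class $d_r$ for each $r\in R$. Start with the empty tuple.
> 2. For $j=1,\dots,k$, consider each tuple $x_{[j-1]}$ kept at the previous level together with each *option*. The options are the vertices of pool $j$ if $j\in R$, and the indices in $[d_{a(j)}]$ otherwise. For each such pair, independently with probability $\theta_j$, make the following *trial*.
>    - Let $x_j$ be the pool vertex, or the neighbor of $x_{a(j)}$ with the given index if there is one.
>    - Keep $x_{[j]}$ if $x_j$ has class $d_j$ and $x_{[j]}$ embeds the subgraph of $F$ induced by $[j]$.
> 3. Fail as soon as the number of trials exceeds $\lambda^2Q$. Otherwise output a uniform tuple among those kept at level $k$, and fail if there is none.

We generate the trials by geometric skips, so the expected time is $O^*(Q)$.

For $S\subseteq[k]$, let $N(S)$ be the number of homomorphisms from the induced subgraph $F[S]$ to $G$ that send each $i$ to class $d_i$. Put $W_0=Q$ and
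$$W_j=N([j-1])\cdot\begin{cases}n_j&j\in R,\\ d_{a(j)}&j\notin R.\end{cases}$$
The expected number of trials at level $j$ is at most $2\sigma_jW_j$.

**Definition 4 (feasibility).** A skeleton is *feasible* for a set $T$ of embeddings of its type if
$$\frac{W_j}Q\prod_{r\in R'}w_r\le\big|T_{[j]\cup R'}\big|\qquad\text{for all }0\le j\le k\text{ and }R'\subseteq R\setminus[j].\tag{1}$$

**Lemma 5.** *Let $\bar t\ge t/32$, and let $T$ be a uniform set of at least $\gamma^k$ embeddings that has a feasible skeleton. Then for some plan, the output lies in $T$ with probability at least $\epsilon/\lambda^5$.*

*Proof.* Replace $W_k$ by $\max\{W_k,Q\gamma^k\}$, which preserves (1). For $j=1,\dots,k$, let $\theta_j$ be the largest power of two at most $1$ for which $\sigma_jW_j\le Q$. This defines a plan.

We claim that for all $j$ and $R'\subseteq R\setminus[j]$,
$$\sigma_j\prod_{r\in R'}\rho_r\ge\frac{2^{-k-1}}{|T_{[j]\cup R'}|}.\tag{2}$$
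Let $i\le j$ be the last index with $\theta_i<1$, or $0$ if there is none. Then $\sigma_i\ge Q/(2W_i)$. Let $R''$ consist of those $r\in(R\cap(i,j])\cup R'$ with $w_r>2$. The left side of (2) is at least $2^{-k-1}Q/(W_i\prod_{r\in R''}w_r)$. Now (2) follows from (1) for $i$ and $R''$, because $[i]\cup R''\subseteq[j]\cup R'$.

Ignore the cap on trials for the moment, and let $X$ count the tuples of $T$ kept at level $k$. Then $\mathbb E X\ge\sigma_k|T|/2$. Suppose that $x,y\in T$ have longest common prefix $[j]$, and that $R'$ is the set of later roots at which they agree. Both are kept with probability at most $4\sigma_k^2/(\sigma_j\prod_{r\in R'}\rho_r)$. By (U1), each $x$ has at most $\lambda|T|/|T_{[j]\cup R'}|$ such partners $y$. So (2) gives $\mathbb EX^2=O(\lambda\sigma_k^2|T|^2)$, and
$$\Pr[X>0]\ge(\mathbb EX)^2/\mathbb EX^2=\Omega(1/\lambda).$$

The expected number of trials is at most $2kQ$. The expected number of tuples kept at level $k$ is at most $2t/\gamma^k\le256\lambda/\epsilon$. So, except with probability $O(1/\lambda^2)$, the cap is not exceeded and at most $\lambda^3/\epsilon$ tuples are kept at level $k$. Hence the output lies in $T$ with probability $\Omega(\epsilon/\lambda^4)$. ∎

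### 3.3 Finding a feasible skeleton

This is the only place where Hamiltonicity is used.

**Lemma 6.** *Every uniform set $T$ of at least $\gamma^k$ embeddings has a feasible skeleton.*

*Proof.* We measure everything logarithmically, relative to $D$. Let
$$z_i=\log\frac{d_i}D,\quad\nu_i=\log\frac{n_i}D,\quad\pi_i=\log\frac{w_i}D,\quad\omega_j=\log\frac{W_j}{D^j},$$
$$g(S)=\log\frac{|T_S|}{D^{|S|}},\qquad P(S)=\log\frac{N(S)}{D^{|S|}}.$$
We write $z(S)$, $\nu(S)$ and $\pi(S)$ for sums over $S$, and $z_i^+=\max\{z_i,0\}$. Let
$$\Lambda=\log\frac D\gamma,\qquad q=\log Q=k\Lambda,\qquad K=\log\frac{D^2}\kappa=\Lambda+\frac{(k-1)\Lambda}p.$$
Then $K\ge2\Lambda$, and $2K\ge q$ if $p<2$. Also $g([k])\ge-q$. So (1) follows from the two conditions
$$\pi(R')\le g(R')\qquad\text{for all }R'\subseteq R,\tag{A}$$
$$\omega_j+\pi(R')+g([k])\le g([j]\cup R')\qquad\text{for all }j\ge1,\ R'\subseteq R\setminus[j].\tag{B}$$

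Call a motif vertex $i$:

- *low* if $z_i\le-\Lambda$, and *high* if $z_i>0$;
- *visible* if $g(i)\ge\pi_i$;
- *regular* if $\nu_i\le-pz_i$, that is, if $n_i\le b_{d_i}$.

We have $\pi_i=-\Lambda$ for low $i$, and $\pi_i=-K-z_i\le-\Lambda$ otherwise. Also $g(i)\le P(i)=\nu_i$. By adequacy, an irregular vertex has $\nu_i<\pi_i$. Therefore:

- visible vertices are regular, and so are vertices that are not high;
- every high vertex satisfies $\nu_i+z_i\le0$.

Both $f=g$ and $f=P$ satisfy, for $j\notin S$,
$$f(S\cup j)\le f(S)+f(j),\qquad f(S\cup j)\le f(S)+z_i\ \text{ if $i\in S$ is adjacent to $j$}.\tag{3}$$
Fix an oriented Hamiltonian cycle of $F$. We first derive two tools.

*Sweeps.* Let $i_0\in S$, and let $i_1,\dots,i_\ell\notin S$ follow $i_0$ along the cycle in either direction. Let $y$ be a number such that $f(i)+z_i\le2y$ for each $i\in\{i_1,\dots,i_\ell\}$ with $z_i>y$. Then
$$f(S\cup\{i_1,\dots,i_\ell\})+\max\{z_{i_\ell},y\}\le f(S)+\max\{z_{i_0},y\}+\ell y.\tag{4}$$
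By induction it suffices to check $\ell=1$. There we use the first inequality of (3) if $z_{i_1}>y$, and the second otherwise.

The value $y=0$ is always allowed. Sweeping forward through each gap of a nonempty set $S$ gives
$$g([k])\le g(S)+\sum\{z_i^+: i\in S,\text{ the successor of $i$ is not in }S\}.\tag{5}$$

*Cheap forests.* Let a root $r$ cost $\nu_r$, and let any other vertex $j$ cost $z_{a(j)}$. If a forest has total cost at most $0$ and satisfies (A), then it satisfies (B). Indeed, (3) gives $\omega_j\le\mathrm{cost}([j])$. It also bounds $g([k])-g([j]\cup R')$ by the cost of the remaining vertices, which is at most $-\mathrm{cost}([j])-\nu(R')$. Finally, $\nu_r\ge g(r)\ge\pi_r$ for each root $r$.

**Case 1: all vertices are low.** By (3), some vertex has $g(i)\ge-\Lambda$. Make it vertex 1 and the only root, and follow the cycle forward. Condition (A) holds. Since $n\le Q\gamma$, we have $\nu_1\le(k-1)\Lambda$, and so $\omega_j\le(k-j)\Lambda$. Also $g([k])\le g([j])-(k-j)\Lambda$. Thus (B) holds.

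In the remaining cases some vertex is not low. We claim that *some visible vertex is not low*. Suppose otherwise, and cut the cycle into paths, each consisting of a non-low vertex $i$ followed by low vertices. Since $i$ is not visible, $g(i)<-\Lambda$ and $g(i)+z_i<-K\le-2\Lambda$. So a path with $\ell$ vertices has $g$-value less than $-\ell\Lambda$. Applying (3) path by path gives $g([k])<-q$, a contradiction.

**Case 2: $p\ge2$.** Let vertex 1 be a visible vertex with the largest $z_i$, and write $z=z_1>-\Lambda$. Make it the only root and follow the cycle forward. Condition (A) holds.

Suppose first that $z>0$. Sweeps with $y=0$, forward and backward from vertex 1, give $\omega_j\le\nu_1+z$ and $g([k])\le g([j])+z$. Then (B) holds because $\nu_1+2z\le(2-p)z\le0$.

Now suppose that $z\le0$. A vertex with $z_i>z$ is neither visible nor low, so $g(i)+z_i<-K\le2z$. A backward sweep from vertex 1 with $y=z$ gives
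$$g([k])\le g([j])+(k-j)z .$$
It remains to show that $\omega_j+(k-j)z\le0$. For $j=1$ this quantity is at most $(k-1-p)z\le0$.

For $j\ge2$, let $r$ be a regular vertex of $[j-1]$ with the largest $z_r$, and let $y=\min\{z_r,0\}\ge z$. This $y$ is allowed for sweeps of $P$ inside $[j-1]$. Indeed, if $y<0$, then any $i\in[j-1]$ with $z_i>y$ is irregular, so $\nu_i+z_i<-K\le2y$. Sweeping from $r$ backward and then forward gives
$$P([r])+y\le\nu_r+z_r+(r-1)y,\qquad\omega_j\le P([r])+z_r+(j-1-r)y .$$
Hence $\omega_j+(k-j)z\le\nu_r+2z_r+(k-3)y$. This is at most $(2-p)z_r\le0$ if $z_r>0$, and at most $(k-1-p)z_r\le0$ otherwise.

**Case 3: $p<2$.** Let $R'$ be any set of at least two high vertices. By (5) and $2K\ge q$,
$$g(R')\ge-q-z(R')\ge\pi(R').$$
Together with (3), this shows that at most one high vertex is invisible. It also shows that the set $R_0$ of visible high vertices satisfies (A).

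*(a) $R_0$ is empty.* Take $s$ with $g(s)\ge-\Lambda$. It is visible, hence not high. Delete an edge of the cycle that avoids $s$ and that contains the high vertex, if there is one. Root the resulting path at $s$. Then $s$ has two children and no parent is high. The cost is at most $\nu_s+2z_s\le(2-p)z_s\le0$.

*(b) $R_0$ is nonempty and contains all high vertices.* Let $R=R_0$, and let every other vertex be the child of its predecessor on the cycle. The tree of a root $r$ costs at most $\nu_r+z_r\le(1-p)z_r\le0$.

In the last two subcases, $R_0$ is nonempty and $u$ is the invisible high vertex. Let $v$ and $v'$ be the next two vertices after $u$.

*(c) $g(v)\le0$.* Use the forest described in (b), with $R=R_0$. Order the vertices forward, starting at the first high vertex after $u$. For $j\ge2$, a sweep gives $P([j-1])+z_{j-1}^+\le\nu_1+z_1\le0$. So $\omega_j\le0$ for non-roots, and $\omega_j\le\nu_j\le-z_j$ for roots.

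For $j\ne u$ we thus have $\omega_j\le-z_j^+$. Since $\pi(R')\le-z(R')$, condition (B) follows from (5). For $j=u$ there are no later roots. The later vertices, if any, start with $v$ and are not high. So (3) and $g(v)\le0$ give $g([k])\le g([j])$, and (B) holds.

*(d) $g(v)>0$.* Then $v$ is visible and not high. Make $u$ a child of $v$, and treat all vertices other than $u$ and $v$ as in (b).

If $v'$ is high and $z_v+z_{v'}\le0$, make $v$ a child of $v'$. The vertices $v$ and $u$ add $z_{v'}+z_v\le0$ to the cost, and we are done.

Otherwise make $v$ a root. If $v'$ is not high, the tree of $v$ costs at most $\nu_v+2z_v\le0$. If $v'$ is high, the trees of $v$ and $v'$ together cost at most $(1-p)(z_v+z_{v'})\le0$. It remains to check (A) for $R'=R''\cup v$ with $\emptyset\ne R''\subseteq R_0$. Apply (5) to $R'\cup u$, and use $g(u)<-K$:
$$g(R')\ge-q-g(u)-z(R'')\ge-K-z(R'')\ge\pi(R'')\ge\pi(R').\qquad∎$$

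### 3.4 The approximate counting algorithm

Run Sample-by-Plan with a uniformly random plan. For an embedding $x$ of the plan's type, let $\mathcal E_x$ be the event that each $x_r$, $r\in R$, is in its pool and that the coins of the $k$ trials leading to $x$ all succeed. Its probability is in $(1\pm\epsilon/8)\sigma_k$. Define
$$\beta(x)=\mathbb E_{\text{plan}}\big[\gamma^k\sigma_k\Pr[\text{output }x\mid\mathcal E_x]\big],$$
where plans of other types contribute $0$. Then
$$\Pr[\text{output }x]\in(1\pm\epsilon/8)\,\beta(x)/\gamma^k.\tag{6}$$

Given $x$, we can toss a coin of bias exactly $\beta(x)$ in expected time $O^*(Q)$. Choose a plan. If its type is right, continue with probability $\gamma^k\sigma_k\le1$ and run the plan conditioned on $\mathcal E_x$. Report heads if that run outputs $x$, and tails in all other cases.

By independence, the conditioning is easy to carry out. We add each $x_r$ to its pool. If the trials at level $j$ do not produce $x_{[j]}$, we add this tuple and count one more trial.

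> **Estimate-with-Guess**$(\bar t)$
>
> 1. Build the data structure and find a budget (Lemmas 3 and 4).
> 2. Set $\beta_0=\epsilon^2/(300\lambda^6\Pi)$ and $J=\lceil\ln(8/\epsilon)/\beta_0\rceil$.
> 3. Return the average of $\Theta(J/\epsilon^2)$ independent values $Y$, each obtained as follows.
>    - Run Sample-by-Plan with a random plan. If it fails, set $Y=0$.
>    - If it outputs $x$, toss coins of bias $\beta(x)$ until heads appears or $J$ tosses have been made. Set $Y$ to $\gamma^k$ times the number of tosses.

*Proof of Theorem 1.* By (6),
$$\mathbb EY\in(1\pm\epsilon/8)\sum_x\big(1-(1-\beta(x))^J\big).$$
In particular $\mathbb EY\le(1+\epsilon/8)t$, and Markov's inequality gives Item 1 of Lemma 2.

Suppose that $t/32\le\bar t\le t$, and let $B$ be the set of embeddings with $\beta(x)<\beta_0$. By (6), the output lies in $B$ with probability at most
$$2\beta_0t/\gamma^k\le256\lambda\beta_0/\epsilon<\epsilon/(\lambda^5\Pi).$$
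If $|B|\ge\epsilon t/4$, then $|B|\ge\lambda\gamma^k$, so by Lemma 1 it contains a uniform set of size at least $\gamma^k$. Lemmas 5 and 6 then contradict the last bound. Hence $|B|<\epsilon t/4$, and
$$\mathbb EY\ge(1-\epsilon/8)^2(1-\epsilon/4)t\ge(1-\epsilon/2)t .$$
Since $0\le Y\le Jt$, Chebyshev's inequality gives Item 2.

The expected time is $O^*(Q)$. By Lemma 4 and the choice of $\gamma$, this gives Item 3 with the bound of the theorem. ∎

## 4 A refined sampler for cliques

*Proof of Theorem 2.* We make two changes to Section 3.

First, set $\kappa=\gamma^2$ and $b_d=Q/\min\{d,d^{k-1}/\gamma^k\}$. Let $\Sigma=\sum_v\min\{d(v),d(v)^{k-1}/\gamma^k\}$. Then $m\le n\gamma+\max\{1,\gamma^2\}\Sigma$, and $n_d\le2^kb_d\Sigma/Q$. So the search of Lemma 4 finds an adequate $Q=O^*(n/\gamma+\Sigma)$. For $\bar t\ge t/32$ this is within the claimed bound.

Second, a plan also specifies $f\in\{1,2,k\}$. When a vertex first appears in a position $i<f$ of a kept tuple, we read its neighbors and their degrees, and we charge $d_i$ trials for this. The trials at levels $2,\dots,f$ then need no queries, and we do not count them. Call $i$ *cheap* if $n_id_i\le Q$. If all $i<f$ are cheap, the extra charge is at most $kQ$, and Lemma 5 holds with $W_2,\dots,W_f$ replaced by $0$.

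It remains to reprove Lemma 6. Case 1, the claim following it, and the rule for cheap forests did not use the value of $b_d$. So we may assume that some visible vertex $s$ is not low. Then $n_s\ge w_s=\gamma^2/d_s$, and hence $n_s\le b_{d_s}$.

If $n_sd_s^{k-1}\le Q\gamma^k$, the star rooted at $s$ has cost at most $0$, and we take $f=1$.

Otherwise $s$ is cheap, and $Q\ge n_sd_s\ge\gamma^2$. Make $s$ vertex 1 and the only root. Then (1) holds for $j=0$ and $j=1$. If all vertices are cheap, take the star at $s$ and $f=k$.

If not, let vertex 2 be a vertex that is not cheap. Make it a child of 1 and the parent of all the others, and take $f=2$. We have $n_2d_2>Q\ge\gamma^2\ge w_2d_2$, so adequacy gives $n_2d_2^{k-1}\le Q\gamma^k$. Therefore, for $j\ge3$,
$$\frac{W_j}Q\le\frac{n_2d_2^{j-1}}Q\le\frac{\gamma^k}{d_2^{k-j}}\le|T_{[j]}| .$$
So (1) holds, and Section 3.4 applies with queries in place of time. ∎

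## 5 Counting under an arbitrary degree sequence

### 5.1 Coverage functions and product graphs

A *polymatroid* is a monotone submodular function on the subsets of $[k]$ that vanishes at $\emptyset$. Entropies are polymatroids. So are *coverage functions*, which have the form $c(S)=\sum_{B:\,B\cap S\ne\emptyset}y_B$ with weights $y_B\ge0$ on the nonempty sets $B\subseteq[k]$.

**Lemma 7.** *For every polymatroid $h$ and pair $\{a,b\}$ there is a coverage function $c\le h$ that equals $h$ on singletons, on $\{a,b\}$ and on $[k]$.*

*Proof.* Assume $\{a,b\}=\{1,2\}$, and define
$$I_\ell(S)=h([\ell])-h([\ell-1])-h(S\cup[\ell])+h(S\cup[\ell-1]).$$
Each $I_\ell$ is nonnegative and monotone, and $\sum_\ell I_\ell(S)=h(S)$.

Let $c(S)=\sum_\ell\max_{i\in S}I_\ell(i)$. Each summand is the length of a union of intervals $[0,I_\ell(i)]$, so $c$ is a coverage function. By monotonicity $c\le h$, with equality on singletons. Finally, $c([j])\ge\sum_{\ell\le j}I_\ell(\ell)=h([j])$ for every $j$. ∎

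Fix $\mathbf d$. Given a type, let $V_i$ be the set of vertices of class $d_i$ with $d(v)\ge\deg_F(i)$. The type is *admissible* if some tuple of $V_1\times\dots\times V_k$ has distinct entries. A set function $c$ *respects* the type if
$$c(i)\le\log|V_i|\quad\text{and}\quad c(ij)-c(i)\le\log d_i\qquad\text{for all $i$ and all neighbors $j$ of $i$}.$$
Lemma 7 preserves this property. Let $L^\circ(\mathbf d,t)$ be the maximum of $\min\{2^{c(ab)},2^{c([k])}/t\}$ over admissible types, coverage functions $c$ that respect them, and edges $ab$ of $F$.

**Lemma 8.** *$L^\circ(\mathbf d,t)=O(L(\mathbf d,t))$ and $L^\circ(\mathbf d,t)=\tilde\Omega(L(\mathbf d,t))$.*

*Proof.* Take a type, a function $c$ and an edge $ab$ attaining $L^\circ$. Let
$$s_B=\max\{1,\lfloor2^{y_B}/(8k)\rfloor\},\qquad U_i=\prod_{B\ni i}[s_B].$$
The *product graph* has disjoint parts $U_1,\dots,U_k$. For each edge $ij$ of $F$, it joins $u\in U_i$ to $v\in U_j$ when they agree on their common coordinates.

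Either $|U_i|=1$ or $|U_i|\le|V_i|/(8k)$. Similarly, a vertex of $U_i$ has at most $\max\{1,d_i/(8k)\}$ neighbors in each adjacent part. So its degree is at most $\max\{\deg_F(i),d_i/8\}$, which is at most $d(v)$ for every $v\in V_i$.

Place the singleton parts on the entries of a tuple witnessing admissibility. Then go through the other parts in increasing order of size, and reserve $3|U_i|$ unused vertices of $V_i$ for each. This is possible because $3k|U_i|\le|V_i|$. So the product graph can be placed in $\mathcal G(\mathbf d)$. The spare vertices are used in Section 6.

The graph has $A=\Omega(2^{c(ab)})$ edges between $U_a$ and $U_b$. The assignments to all coordinates give $N=\Omega(2^{c([k])})$ embeddings, of which $N/A$ use each of these edges. Hence $L\ge\min\{A,N/t\}=\Omega(L^\circ)$.

Conversely, let $H$ attain $L$, and take types with respect to $\mathbf d$. Split the embeddings by type, by the edge $ab$ of $F$ that is mapped to $e$, and by the orientation of $e$. Then round the resulting counts down to powers of two. Since $\min\{1,\cdot\}$ is subadditive, we obtain a type, an edge $ab$, an integer $w$ and $A$ ordered pairs such that:

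- each pair equals $(x_a,x_b)$ for at least $w$ embeddings $x$ of that type;
- $\min\{A,Aw/t\}=\tilde\Omega(L)$.

Choose exactly $w$ embeddings for each pair. The entropy function $h$ of the chosen set respects the type, and $h(ab)=\log A$ and $h([k])=\log(Aw)$. Now apply Lemma 7. ∎

### 5.2 The approximate counting algorithm

Query all degrees. Given a guess $\bar t$, compute $Q=1+L^\circ(\mathbf d,\bar t)$. Using Lemma 1, partition the set of all tuples with distinct entries and $d(x_i)\ge\deg_F(i)$ into uniform sets. Return the sum of Count-in-Table$(T,\emptyset)$ over the parts $T$.

In every call, $T$ is uniform, and $T_{ij}$ consists of edges of $G$ for each $ij\in E'$.

> **Count-in-Table**$(T,E')$
>
> 1. If $E'=E(F)$, return $|T|$.
> 2. Suppose that some edge $ij\notin E'$ of $F$, in some orientation, has $|T_{ij}|\le\lambda Q$ or $|T_i|d_i\le\lambda Q$.
>    - Use at most $\lambda Q$ pair or neighbor queries to learn which pairs of $T_{ij}$ are edges.
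>    - Delete the tuples for which $x_ix_j$ is not an edge, and partition the rest into uniform sets $T'$.
>    - Return the sum of Count-in-Table$(T',E'\cup\{ij\})$ over the parts.
> 3. Otherwise, estimate the number of embeddings in $T$ by sampling, as described below.

Consider a call that reaches Step 3. Write $h=h_T$ and $q=\log Q$. By (U2), every edge $ij\notin E'$ satisfies, in both orientations,
$$h(ij)>q\qquad\text{and}\qquad h(i)+\log d_i>q.\tag{7}$$
Form a digraph on $\{0\}\cup[k]$. It has an arc $0\to j$ of cost $h(j)$ for each $j$. For each orientation $i\to j$ of an edge of $F$, it has an arc of cost $h(ij)-h(i)$ if $ij\in E'$, and of cost $\log d_i$ otherwise. Let $\alpha$ be the minimum cost of a spanning arborescence rooted at $0$.

We use the following theorem of Edmonds [Edm67] and Fulkerson [Ful74]. For nonnegative costs, $\alpha$ is the maximum of $\sum_By_B$ over weights $y_B\ge0$ on the nonempty sets $B\subseteq[k]$, subject to one constraint per arc: the total weight of the sets it enters is at most its cost.

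**Lemma 9.** *In Step 3, $\min\{2^\alpha,|T|\}<Q\bar t$.*

*Proof.* Suppose that both numbers are at least $Q\bar t$. Let $y$ be optimal weights, and let $c$ be their coverage function. The constraints say that $c(j)\le h(j)$, and that $c(ij)-c(i)$ is at most the cost of $i\to j$. For $ij\in E'$ we have $h(ij)-h(i)\le\log d_i$. So $c$ respects the type of $T$. Since $2^{c([k])}=2^\alpha\ge Q\bar t$ and $L^\circ(\mathbf d,\bar t)<Q$, every edge of $F$ has $c(ij)<q$.

We claim that $c(i)=h(i)$ for all $i$. Otherwise $B=\{j:c(j)<h(j)\}$ is nonempty. The arcs from $0$ into $B$ have slack. Consider an arc $i\to j$ with $i\in[k]\setminus B$ and $j\in B$.

- If $ij\notin E'$, then $c(ij)-c(i)<q-h(i)<\log d_i$ by (7).
- If $ij\in E'$, the constraint of $j\to i$ gives $c(ij)\le c(j)+h(ij)-h(j)<h(ij)$. So $c(ij)-c(i)<h(ij)-h(i)$.

Thus every arc entering $B$ has slack, and $y_B$ can be increased. This contradicts optimality and proves the claim.

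Now let $h_\theta=(1-\theta)c+\theta h$. On the edges outside $E'$, its values are below $q$ at $\theta=0$ and above $q$ at $\theta=1$. Take the least $\theta$ at which one of these edges, say $ab$, has value $q$.

Then $h_\theta$ respects the type. The conditions on singletons and on $E'$ hold for both $c$ and $h$. For $ij\notin E'$ we have $h_\theta(ij)-h_\theta(i)\le q-h(i)<\log d_i$. Moreover, $h_\theta$ is a polymatroid with $h_\theta(ab)=q$ and $2^{h_\theta([k])}\ge Q\bar t$. Lemma 7 now gives $L^\circ(\mathbf d,\bar t)\ge Q$, a contradiction. ∎

*Proof of Theorem 3, Item 1.* We describe one sampling attempt in Step 3. If $|T|<Q\bar t$, draw a uniform tuple of $T$.

Otherwise follow a minimum-cost arborescence from its root. For the arc entering $j$, choose a uniform index in $[\lfloor\lambda2^{\mathrm{cost}}\rfloor]$ and look it up in the following list:

- $T_j$, if the arc leaves $0$;
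- the extensions of $x_i$ in $T_{ij}$, if the arc leaves $i$ and $ij\in E'$;
- the neighbor list of $x_i$, otherwise.

The attempt fails if the index exceeds the length of the list. By (U2), the range of indices covers the whole list for every tuple of $T$.

In both cases, each embedding in $T$ is produced with the same known probability $1/Z$, and $Z\le\lambda^kQ\bar t$ by Lemma 9. The attempt succeeds if the tuple lies in $T$ and pair queries confirm that it is an embedding. We make $\lceil4\lambda^kQ/\epsilon^2\rceil$ attempts and return $Z$ times the fraction of successes.

The tables that reach Steps 1 and 3 are disjoint and together contain all embeddings. So the total estimate has mean $t$ and variance at most $\epsilon^2\bar tt/4$. Items 1 and 2 of Lemma 2 follow from Markov's and Chebyshev's inequalities.

There are at most $\lambda^{|E(F)|+2}$ calls, so the number of queries is $O^*(Q)$. For $\bar t\ge t/32$, Lemma 8 gives $Q=O(1+L(\mathbf d,t))$. Finally, $L(\mathbf d,t)\ge1$, as the choice $H=G$ shows. ∎

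## 6 Lower bounds

We use a standard observation.

**Lemma 10.** *Let $G_0,G_1,\dots,G_r$ be graphs on $V$, where each $G_i$ with $i\ge1$ has more than three times as many embeddings as $G_0$. Suppose that each query is answered differently from $G_0$ in at most one $G_i$. Then an algorithm that approximately counts $F$ with $\epsilon=1/2$ makes $\Omega(r)$ expected queries on $G_0$, and also on some $G_i$ with $i\ge1$.*

*Proof.* Run the algorithm with the same coins on $G_0$ and on a random $G_i$. With probability at least $11/12$, the first $\lfloor r/12\rfloor$ queries receive the same answers. With probability at least $1/3$, both runs are correct, and then their outputs differ. So with probability at least $1/4$, both runs make more than $r/12$ queries. ∎

*Proof of Theorem 3, Item 2.* Take the product graph of Lemma 8, for which $\min\{A,N/t\}=\tilde\Omega(L)$. We may assume that this minimum exceeds a large constant, since otherwise it suffices to note that some query is needed to rule out the empty graph. Assume $|U_b|\ge|U_a|$. Then $|U_b|>1$, so $V_b$ contains two spare sets $U_b'$ and $U_b''$ of size $|U_b|$. Let $v\mapsto v'$ be a bijection from $U_b$ to $U_b'$.

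Every $v\in U_b$ has the same number $\ell\le|U_b|$ of neighbors in $U_a$. Fix an auxiliary $\ell$-regular bipartite graph between $U_b$ and $U_b''$. For each $v$, match its $\ell$ edges $uv$ with $u\in U_a$ to its $\ell$ auxiliary neighbors $w$. Replace each such edge $uv$ by a *switch* with two states:

- *off:* the edges $uv'$ and $vw$ are present;
- *on:* the edges $uv$ and $v'w$ are present.

Both states use the same positions in the neighbor lists. The degrees do not depend on the states and are bounded by $\mathbf d$. The answer to each query depends on at most one switch.

Let $G_0$ have all switches off. A connected core on at least three vertices has no vertex of degree one. So $G_0$ has a homomorphism to $F-ab$: send $U_i$ to $i$, send $U_b'$ to a neighbor of $a$ other than $b$, and send $U_b''$ to a neighbor of $b$ other than $a$. A core $F$ has no homomorphism to $F-ab$, so $G_0$ has no embedding of $F$.

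Form $\Omega(\min\{A,N/t\})$ disjoint groups of $\lceil At/N\rceil$ switches each. Let $G_i$ have exactly the $i$th group on. Then $G_i$ has at least $t$ embeddings, and Lemma 10 applies. Degree queries give no information here, so they need not be counted. ∎

*Proof of Corollary 4.* For the first term, let $G_0$ be empty, and split $V$ into blocks of $\Theta(t^{1/k})$ vertices. Let $G_i$ be a clique on the $i$th block. For a suitable block size it has at least $t$ embeddings, and $M_p\le M$ because $c$ is small. Apply Lemma 10.

For the second term, let $\Delta=M^{1/(p+1)}$ and
$$s=\min\big\{\Delta,\ \max\{k,\ t^{1/(k-2)},\ (M/n)^{1/p}\}\big\}.$$
Take $\lfloor(\Delta/s)^{p+1}\rfloor$ disjoint cliques on $\lfloor s\rfloor$ vertices each. They use at most $M/s^p\le n$ vertices. Add isolated vertices to reach $n$, and let $\mathbf d$ be the degree sequence. Every graph in $\mathcal G(\mathbf d)$ has $M_p\le M$, and
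$$L(\mathbf d,t)=\Omega\Big(\frac M{s^{p-1}}\min\Big\{1,\frac{s^{k-2}}t\Big\}\Big).$$
If $t\ge\Delta^{k-2}$, this is $\Omega(\Delta^k/t)$. Otherwise it is $\Omega(\min\{M/t^{(p-1)/(k-2)},\,n^{1-1/p}M^{1/p}\})$. Now apply Item 2 of Theorem 3. If no graph in $\mathcal G(\mathbf d)$ has $t$ embeddings or more, then $L(\mathbf d,t)=O(1)$ and the first term suffices. ∎

*Proof of Proposition 5.* Let $G_0$ consist of two hubs joined by $2s$ internally disjoint paths. Of these, $s$ have one internal vertex and $s$ have $k-3$ internal vertices. Then $n=\Theta(s)$, and $G_0$ has exactly $s^2$ cycles of length $k$. So $n/t^{1/k}=O(n^{1-2/k})$.

Let $\mathbf d$ be the degree sequence of $G_0$. In any graph of $\mathcal G(\mathbf d)$, all vertices but the hubs have degree at most two. Hence a cycle is determined by at most two of its directed edges, and there are $O(n^2)$ cycles of length $k$. This gives $L(\mathbf d,t)=O(1)$.

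Split the long paths into blocks of $x=\lceil(4s)^{1/(k-3)}\rceil$ paths. Obtain $G_i$ from $G_0$ by turning the internal vertices of the $i$th block into a clique. Then $G_i$ has at least $sx^{k-3}\ge4s^2$ cycles of length $k$, and only queries within the $i$th block are affected. Lemma 10 gives $\Omega(s/x)=\Omega(n^{1-1/(k-3)})$ expected queries on $G_0$. ∎

## References

- [AKK19] S. Assadi, M. Kapralov, S. Khanna. A simple sublinear-time algorithm for counting arbitrary subgraphs via edge sampling. ITCS 2019.
- [AKNS20] M. Abo Khamis, P. G. Kolaitis, H. Q. Ngo, D. Suciu. Bag query containment and information theory. PODS 2020.
- [ANOS24] M. Abo Khamis, V. Nakos, D. Olteanu, D. Suciu. Join size bounds using $\ell_p$-norms on degree sequences. PODS 2024. arXiv:2306.14075.
- [ANS17] M. Abo Khamis, H. Q. Ngo, D. Suciu. What do Shannon-type inequalities, submodular width, and disjunctive Datalog have to do with one another? PODS 2017.
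- [ANSTV07] N. Alon, I. Newman, A. Shen, G. Tardos, N. Vereshchagin. Partitioning multi-dimensional sets in a small number of "uniform" parts. European J. Combin. 28, 2007.
- [Edm67] J. Edmonds. Optimum branchings. J. Res. Nat. Bur. Standards 71B, 1967.
- [ELRR25] T. Eden, R. Levi, D. Ron, R. Rubinfeld. Approximately counting and sampling Hamiltonian motifs in sublinear time. STOC 2025. arXiv:2503.09810.
- [ELRS17] T. Eden, A. Levi, D. Ron, C. Seshadhri. Approximately counting triangles in sublinear time. SIAM J. Comput. 46(5), 2017.
- [EMR21] T. Eden, S. Mossel, R. Rubinfeld. Sampling multiple edges efficiently. APPROX/RANDOM 2021.
- [ER18] T. Eden, W. Rosenbaum. Lower bounds for approximating graph parameters via communication complexity. APPROX/RANDOM 2018.
- [ERS20a] T. Eden, D. Ron, C. Seshadhri. Faster sublinear approximation of the number of $k$-cliques in low-arboricity graphs. SODA 2020.
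- [ERS20b] T. Eden, D. Ron, C. Seshadhri. On approximating the number of $k$-cliques in sublinear time. SIAM J. Comput. 49(4), 2020.
- [FGP20] H. Fichtenberger, M. Gao, P. Peng. Sampling arbitrary subgraphs exactly uniformly in sublinear time. ICALP 2020.
- [Ful74] D. R. Fulkerson. Packing rooted directed cuts in a weighted directed graph. Math. Programming 6, 1974.
- [IMNP25] S. Im, B. Moseley, H. Q. Ngo, K. Pruhs. Efficient algorithms for cardinality estimation and conjunctive query evaluation with simple degree constraints. arXiv:2504.02770.
- [JRR21] S. V. M. Jayaraman, C. Ropell, A. Rudra. Worst-case optimal binary join algorithms under general $\ell_p$ constraints. arXiv:2112.01003.
- [WT24] R. Wang, Y. Tao. Join sampling under acyclic degree constraints and (cyclic) subgraph sampling. ICDT 2024. arXiv:2312.12797.
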